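# Distribution mismatch versus sample tampering in hypothesis testing: a sharp comparison at every radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boroumand and Guillén i Fàbregas computed the first-order loss of error exponent when either the data distribution (mismatch) or the observed type (tampering) moves in a small divergence ball. For two tests, they showed that the first-order loss from mismatch is at least that from tampering. We prove that the exponents themselves are ordered, for every test based on the type and every radius, whenever the divergence has a generator $f$ with $t^{3/2}f''(t)$ nondecreasing. The ordering is strict unless both exponents vanish. For Rényi balls it holds exactly for the orders $\alpha\ge 1/2$, and for $\alpha<1/2$ we find the optimal enlargement of the radius that restores it. We also obtain the second-order terms of their likelihood ratio test expansions, and we settle the comparison for the sequential probability ratio test, which they left open.

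## 1. Setting and previous results

Let $\Delta$ be the set of distributions on a finite alphabet $\mathcal X$, and let $D$ be relative entropy. The nominal distributions $\hat P_0\ne\hat P_1$ have full support, and $\ell=\log(\hat P_1/\hat P_0)$. We treat hypothesis 0; hypothesis 1 is symmetric.

Throughout, $d(P,Q)$ is one of the following.

- An $f$-divergence $D_f(P\|Q)=\sum_x Q(x)f(P(x)/Q(x))$, where $f\in C^2(0,\infty)$, $f''>0$ and $f(1)=0$. We use the usual lower semicontinuous extension to the boundary.
- A Rényi divergence $D_\alpha(P\|Q)$ with $0<\alpha<\infty$. This is an increasing function of the $f$-divergence with $f(t)=(t^\alpha-1)/(\alpha-1)$, or $f(t)=t\log t$ if $\alpha=1$. The two therefore have the same balls, and $f''(t)=\alpha t^{\alpha-2}$.

The set $\mathcal R_r=\{(P,Q):d(P,Q)\le r\}$ is compact and convex, and it contains the diagonal.

We use the two models of [1]. Under **mismatch**, the data are i.i.d. from some $P$ with $d(\hat P_0,P)\le r$. Under **tampering**, the data are i.i.d. from $\hat P_0$, and an adversary may change their type $T$ to any type $T'$ with $d(T,T')\le r$. Put

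$$
I_r^{\rm mis}(Q)=\min_{P:\,d(\hat P_0,P)\le r}D(Q\|P),\qquad
I_r^{\rm adv}(Q)=\min_{A:\,d(A,Q)\le r}D(A\|\hat P_0).
$$

Both functions are finite, convex and lower semicontinuous. Both vanish exactly when $d(\hat P_0,Q)\le r$.

Consider a test that rejects hypothesis 0 when the observed type lies in a nonempty closed set $\Omega$. Its worst-case exponents, as in [1], are

$$
E^\bullet(r)=\min_{Q\in\Omega}I^\bullet_r(Q),\qquad \bullet\in\{{\rm mis},{\rm adv}\}.
$$

The likelihood ratio test (LRT) has $\Omega=\{Q:\mathbb E_Q\ell\ge\gamma\}$. Hoeffding's test has $\Omega=\{Q:D(Q\|\hat P_0)\ge\gamma\}$.

### What was known

To my knowledge, the best previous results on the sensitivity of these exponents and on their comparison are those of [1].

1. For the LRT and Hoeffding's test, $E^\bullet(r)=E(0)-\sqrt{\theta^\bullet r}+o(\sqrt r)$ with explicit $\theta^\bullet$ [1, Theorems 3, 5, 9, 10].
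2. For these two tests, $\theta^{\rm adv}\le\theta^{\rm mis}$ [1, Corollaries 3, 4]. This is the sense in which [1] concludes that mismatch is more harmful than tampering.
3. For the tampered sequential probability ratio test (SPRT), [1, Theorem 11] gives only a lower bound on the exponents. The authors note that they therefore cannot compare the two models for this test.

Later work treats one model at a time, or other kinds of contamination. Gül [2] constructs asymptotically minimax tests under mismatch in divergence balls. Managoli, Sahasranand and Prabhakaran [3] find exponents when a fraction of the samples is replaced. Vallinayagam, Pensia and Jog [4] compare adaptive and oblivious Huber, subtractive and total variation contamination, up to constant factors in sample complexity and a slack in the contamination level. The sequential results of [5, 6] concern adversaries that act on the law of each sample.

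## 2. New results

The relevant condition on the divergence is

$$
\omega(t):=t^{3/2}f''(t)\ \text{ is nondecreasing on }(0,\infty). \tag{H}
$$

It holds for relative entropy, $\chi^2$, squared Hellinger distance and all Rényi orders $\alpha\ge1/2$. These include every divergence used in the examples of [1]. Let $N_n=(n+1)^{|\mathcal X|}$.

**Theorem 1 (all tests, all radii).** Assume (H). For every $r>0$ and $Q\in\Delta$,

$$
I_r^{\rm mis}(Q)\le I_r^{\rm adv}(Q),
$$

with strict inequality unless both sides are zero. Consequently:

- **(a)** For every $\Omega$ and $r>0$, either $E^{\rm mis}(r)<E^{\rm adv}(r)$ or both exponents vanish.
- **(b)** For every sample size $n$ and every test depending only on the type, the worst-case error probabilities satisfy $\epsilon_n^{\rm adv}\le N_n^2\,\epsilon_n^{\rm mis}$.
- **(c)** Every pair of error exponents achievable under mismatch, by any sequence of tests, is achievable under tampering with the same radii.

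**Theorem 2 (sharpness).**

- **(a)** Let $d=D_\alpha$. The least $c$ such that $E^{\rm mis}(cr)\le E^{\rm adv}(r)$ for all $\mathcal X,\hat P_0,\Omega,r$ is
$$
c_\alpha=\max\Big\{1,\frac{1-\alpha}{\alpha}\Big\}.
$$
- **(b)** If $d=D_\alpha$ with $\alpha<1/2$, then for every $r>0$ some LRT on a binary alphabet has $E^{\rm mis}(r)>E^{\rm adv}(r)$.
- **(c)** A generator $f\in C^3$ satisfies (H) if and only if the comparison $E^{\rm mis}\le E^{\rm adv}$ holds, for all tests and radii, for every dilated generator $f(ct)-f(c)$, $c>0$.

Thus the first-order comparison of [1], which holds for every $\alpha>0$, conceals a transition at $\alpha=1/2$.

To state the second-order expansion, let $Q\ne\hat P_0$ have full support and define

$$
(\mu,Z)=\begin{cases}
\big(\hat P_0,\ Q/\hat P_0-1\big)&\text{for mismatch},\\
\big(Q,\ \log(Q/\hat P_0)-D(Q\|\hat P_0)\big)&\text{for tampering},
\end{cases}
\qquad m_j(Q)=\mathbb E_\mu Z^j. \tag{1}
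$$

For $f\in C^4$, put $\alpha=f''(1)$, $\beta=f'''(1)/f''(1)$ and $\rho=\sqrt{2r/\alpha}$. For a Rényi divergence, $\alpha$ is its order and $\beta=\alpha-2$.

**Theorem 3 (second order).** Let $f\in C^4$; condition (H) is not needed. Consider the LRT with $-D(\hat P_0\|\hat P_1)<\gamma\le D(\hat P_1\|\hat P_0)$. Let $Q_\lambda\propto\hat P_0e^{\lambda\ell}$, with $\lambda>0$, satisfy $\mathbb E_{Q_\lambda}\ell=\gamma$, and evaluate (1) at $Q_\lambda$. Then

$$
E^\bullet(r)=E(0)-\rho\sqrt{m_2}+\rho^2\left(\frac12-\frac{\beta m_3}{6m_2}-\frac{\mathbb E_{Q_\lambda}(\Pi\xi)^2}{2m_2}\right)+O(r^{3/2}).
$$

Here $\xi=Z$ for mismatch and $\xi=Z^2/2$ for tampering, and $\Pi$ is the orthogonal projection onto $\{1,\ell\}^\perp$ in $L^2(Q_\lambda)$.

The first two terms are those of [1, Theorems 3 and 9].

The SPRT forms the sums $S_n$ of $\ell$ over the observed samples. It stops at the first time $\tau$ at which $S_n\ge\gamma_1$ (decide 1) or $S_n\le-\gamma_0$ (decide 0). As in [1], a tampering adversary sees the whole infinite sequence and must keep $d(T_n,T_n')\le r$ for the types of all prefixes. In both models we take the worst case separately for the error probability and for the expected duration. Define

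$$
\nu_0=\min_{Q:\,d(\hat P_0,Q)\le r}(-\mathbb E_Q\ell),\qquad
\sigma_0^\bullet=\inf_{Q:\,\mathbb E_Q\ell>0}\frac{I_r^\bullet(Q)}{\mathbb E_Q\ell},
$$

and define $\nu_1,\sigma_1^\bullet$ by exchanging the hypotheses.

**Theorem 4 (sequential test).** Let $r>0$ be such that $\nu_0,\nu_1>0$. In both models, under hypothesis 0 and as $\gamma_0,\gamma_1\to\infty$,

$$
-\log\sup\Pr[\text{error}]\sim\sigma_0^\bullet\gamma_1,\qquad \sup\mathbb E\tau\sim\gamma_0/\nu_0 .
$$

Hence the thresholds $\gamma_i=n\nu_i$ give worst-case expected duration $n(1+o(1))$ under both hypotheses, and type-I exponent $\mathcal E^\bullet(r)=\sigma_0^\bullet\nu_1$. Under (H),

$$
\mathcal E^{\rm mis}(r)<\mathcal E^{\rm adv}(r).
$$

For any $f\in C^4$, with $V={\rm Var}_{\hat P_1}\ell$,

$$
\begin{aligned}
\mathcal E^{\rm adv}(r)&=D(\hat P_1\|\hat P_0)-2\rho\sqrt V+O(r),\\
\mathcal E^{\rm mis}(r)&=D(\hat P_1\|\hat P_0)-\rho\Big(\sqrt V+\sqrt{\chi^2(\hat P_1\|\hat P_0)}\Big)+O(r).
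\end{aligned}
$$

The first expansion and its counterpart for hypothesis 1 match the lower bound of [1, Theorem 11].

We do not use the mismatched SPRT error formula of [1, Theorem 6]. It cannot hold as stated, because it makes the error rate under the true law $P_0$ depend on the true alternative $P_1$, which affects neither the test nor those data.

## 3. Proof of Theorem 1

We first compare the gradients of $D_f$ in its two arguments. This comparison makes a worst-case ratio of power means monotone in the power, and duality then gives the theorem.

Differentiating a power mean to produce an entropy is familiar from Gross's work on hypercontractivity [7]. Other inequalities for gradients of $f$-divergences are studied in [8].

### 3.1 The two gradients

Put $g(t)=tf'(t)-f(t)$, so that $g'(t)=tf''(t)$. The partial derivatives of $qf(p/q)$ in $p$ and $q$ are $f'(p/q)$ and $-g(p/q)$.

For $0<s<t$ and $u=\sqrt{st}$, direct integration gives $\int_s^t(x-u)x^{-3/2}dx=0$. Therefore

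$$
g(t)-g(s)-u\big(f'(t)-f'(s)\big)=\int_s^t(x-u)\big(\omega(x)-\omega(u)\big)x^{-3/2}\,dx. \tag{2}
$$

Assume (H) for the rest of this section, and take $d=D_f$. The integrand in (2) is nonnegative, so

$$
g(t)-g(s)\ge\sqrt{st}\,\big(f'(t)-f'(s)\big)\qquad(0<s\le t). \tag{3}
$$

On $(0,1]$ we have $f''(t)\le\omega(1)t^{-3/2}$. Thus $f(0)$ is finite, $tf'(t)\to0$ as $t\downarrow0$, and $g$ extends continuously with $g(0)=-f(0)$. On $[1,\infty)$ we have $g'(t)\ge\omega(1)t^{-1/2}$, so $g(t)\to\infty$ as $t\to\infty$.

**Lemma 5.** Let $P\ll Q$, $P\neq Q$ and $t=P/Q$. Define $X=f'(t)-\mathbb E_Pf'(t)$ on ${\rm supp}\,P$, and $Y=g(t)-\mathbb E_Qg(t)$ on ${\rm supp}\,Q$. Then $\max X<\max Y$, and

$$
\mathbb E_P(X-m)_+^2\le\mathbb E_Q(Y-m)_+^2\qquad\text{for all }m\in\mathbb R .
$$

*Proof.* For $u>0$, let $U^+,U^-$ be the positive and negative parts of $f'(t)-f'(u)$. Let $W^+,W^-$ be those of $g(t)-g(u)$.

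For $x,y\in{\rm supp}\,P$, apply (3) to $\max\{t_x,u\}$ and $\max\{t_y,u\}$. This gives

$$
t_xt_y(U_x^+-U_y^+)^2\le(W_x^+-W_y^+)^2.
$$

Multiplying by $Q(x)Q(y)/2$ and summing, we obtain

$$
{\rm Var}_PU^+\le{\rm Var}_QW^+. \tag{4}
$$

The same argument without truncation gives $\mathbb E_PX^2\le\mathbb E_QY^2$.

For $0<t<u$ we have $t(f'(u)-f'(t))<\int_t^uxf''(x)\,dx=g(u)-g(t)$. Hence

$$
\mathbb E_PU^-\le\mathbb E_QW^-, \tag{5}
$$

where points with $t=0$ contribute only to the right side. The inequality is strict if $t<u$ somewhere on ${\rm supp}\,Q$. Taking $u=\max t$ gives $\max X<\max Y$.

Now fix $m$. If $m\le g(0)-\mathbb E_Qg(t)$, then $Y\ge m$, and

$$
\mathbb E_P(X-m)_+^2\le\mathbb E_PX^2+m^2\le\mathbb E_QY^2+m^2=\mathbb E_Q(Y-m)_+^2.
$$

Otherwise $m=g(u)-\mathbb E_Qg(t)$ for some $u>0$. Then $(Y-m)_+=W^+$ and $m=\mathbb E_QW^--\mathbb E_QW^+$. By (5),

$$
\begin{aligned}
X-m&=U^+-U^--\mathbb E_PU^++\mathbb E_PU^--\mathbb E_QW^-+\mathbb E_QW^+\\
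&\le U^+-\mathbb E_PU^++\mathbb E_QW^+ .
\end{aligned}
$$

By (4), it follows that

$$
\mathbb E_P(X-m)_+^2\le{\rm Var}_PU^++(\mathbb E_QW^+)^2\le\mathbb E_Q(W^+)^2.\qquad\square
$$

### 3.2 A monotone ratio of power means

**Proposition 6.** Let $r>0$, and let $h\ge0$ and $k>0$ be functions on $\mathcal X$ with $h\not\equiv0$. Then

$$
G(s)=\frac1s\log\max_{(P,Q)\in\mathcal R_r}\frac{\mathbb E_Qh^s}{\mathbb E_Pk^s}
$$

is nondecreasing on $(0,\infty)$. If $G(1)<\log(\max h/\min k)$, then $G$ is strictly increasing on $(0,1]$.

*Proof.* The function $G$ is continuous by compactness. Fix $s$ and a maximizer $(P,Q)$, and set

$$
H=\frac{h^s}{\mathbb E_Qh^s},\qquad K=\frac{k^s}{\mathbb E_Pk^s}.
$$

The function $u\mapsto u^{-1}\log(\mathbb E_Qh^u/\mathbb E_Pk^u)$ lies below $G$ and equals it at $s$. Differentiating it, with $0\log 0=0$, gives

$$
\liminf_{u\downarrow s}\frac{G(u)-G(s)}{u-s}\ge\frac{\mathbb E_Q[H\log H]-\mathbb E_P[K\log K]}{s^2}. \tag{6}
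$$

The pair $(P,Q)$ also maximizes the linear functional $\mathbb E_{Q'}H-\mathbb E_{P'}K$ on $\mathcal R_r$, with value zero. Diagonal pairs satisfy the constraint strictly. By the Lagrange multiplier theorem for convex programs, there is $\eta\ge0$ such that $\eta(D_f(P\|Q)-r)=0$ and $(P,Q)$ maximizes

$$
\mathbb E_{Q'}H-\mathbb E_{P'}K-\eta D_f(P'\|Q') \tag{7}
$$

over all pairs of finite divergence.

*Case $\eta=0$.* Pairs of finite divergence are dense in $\Delta^2$. So $Q$ is supported where $h$ is largest, and $P$ where $k$ is smallest. The right side of (6) is then zero, and $G(s)=\log(\max h/\min k)$.

*Case $\eta>0$.* Here $D_f(P\|Q)=r$, so $P\ne Q$.

We claim that $P\ll Q$. Suppose $Q(x)=0<P(x)$, and move mass $\varepsilon$ of $Q$ to $x$ from a point of its support. The derivative of $q\mapsto qf(P(x)/q)$ is $-g(P(x)/q)$, which tends to $-\infty$ as $q\downarrow0$. All other terms of (7) change by $O(\varepsilon)$. So (7) increases for small $\varepsilon$, a contradiction.

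Varying $Q$ within its support shows that $H+\eta g(t)$ is constant there. Varying $P$ within its support shows the same for $K+\eta f'(t)$. Since $\mathbb E_QH=\mathbb E_PK=1$, in the notation of Lemma 5,

$$
H=1-\eta Y\ \text{ on }{\rm supp}\,Q,\qquad K=1-\eta X\ \text{ on }{\rm supp}\,P.
$$

Lemma 5 now gives $\mathbb E_Q(z-H)_+^2\ge\mathbb E_P(z-K)_+^2$ for every $z$. The inequality is strict on the nonempty interval $(1-\eta\max Y,\,1-\eta\max X)\subset(0,\infty)$, where only the right side vanishes.

For $0\le y<R$,

$$
\int_0^R\frac{(z-y)_+^2}{2z^2}\,dz=y\log y+\frac R2-y\log R-\frac{y^2}{2R}.
$$

Take expectations, use the equality of the means, and let $R\to\infty$:

$$
\mathbb E_Q[H\log H]-\mathbb E_P[K\log K]=\int_0^\infty\frac{\mathbb E_Q(z-H)_+^2-\mathbb E_P(z-K)_+^2}{2z^2}\,dz>0.
$$

In both cases the lower right derivative in (6) is nonnegative, so the continuous function $G$ is nondecreasing. If $G(1)<\log(\max h/\min k)$, monotonicity excludes the first case for every $s\le1$. Then $G$ is strictly increasing on $(0,1]$. $\square$

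### 3.3 Duality

Fix $B\in\Delta$. The two rate functions have the same zero set, so assume $I_r^{\rm mis}(B)>0$. Let $P^*$ attain this minimum. Put $h=B/P^*$ on ${\rm supp}\,B$ and $h=0$ elsewhere. Then $\mathbb E_B\log h=I^{\rm mis}_r(B)>0$, so $\max h>1$.

Let $d(\hat P_0,Q)\le r$. The derivative of $D(B\|P^*+\varepsilon(Q-P^*))$ at $\varepsilon=0$ is $1-\mathbb E_Qh$, which is nonnegative by optimality. Also $\mathbb E_{P^*}h=1$. Thus the function

$$
\Gamma(P)=\max\{\mathbb E_Qh:(P,Q)\in\mathcal R_r\}
$$

satisfies $\Gamma(\hat P_0)=1$.

The function $\Gamma$ is concave because $\mathcal R_r$ is convex. Since $\hat P_0$ lies in the relative interior of $\Delta$, there is a supporting affine function there. That is, some $k:\mathcal X\to\mathbb R$ satisfies

$$
\Gamma(P)\le\mathbb E_Pk\quad(P\in\Delta),\qquad \mathbb E_{\hat P_0}k=1.
$$

As $f(0)<\infty$, we have $D_f(\delta_x\|Q)\to0$ when $Q\to\delta_x$. Hence $(\delta_x,Q)\in\mathcal R_r$ for some $Q$ of full support, and $k(x)\ge\Gamma(\delta_x)>0$.

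For these $h$ and $k$ we have $G(1)\le0<\log(\max h/\min k)$. Let $A$ attain $I_r^{\rm adv}(B)$, so that $(A,B)\in\mathcal R_r$. By Proposition 6,

$$
\mathbb E_B\log h-\mathbb E_A\log k=\lim_{s\downarrow0}\frac1s\log\frac{\mathbb E_Bh^s}{\mathbb E_Ak^s}\le G(1/2)<G(1)\le0 .
$$

Since $k\hat P_0$ is a probability distribution,

$$
I_r^{\rm mis}(B)<\mathbb E_A\log k=D(A\|\hat P_0)-D(A\|k\hat P_0)\le I_r^{\rm adv}(B).
$$

This proves the main inequality. Part (a) follows by applying it at a minimizer of $I_r^{\rm adv}$ on $\Omega$.

For (b), recall that there are at most $N_n$ types of length $n$, and that each such type $Q$ satisfies [9, Section 11.1]

$$
N_n^{-1}e^{-nD(Q\|P)}\le P^n(T_n=Q)\le e^{-nD(Q\|P)}. \tag{8}
$$

Let $\Omega$ be the set of types on which the test errs; we may assume it is nonempty. Then

$$
\epsilon_n^{\rm adv}\le N_ne^{-nE^{\rm adv}(r)}\le N_ne^{-nE^{\rm mis}(r)}\le N_n^2\epsilon_n^{\rm mis}.
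$$

For (c), replace each test by its majority decision on each type class. This at most doubles each error probability under every i.i.d. law. Now apply (b) under both hypotheses. $\square$

## 4. Proof of Theorem 2

Identify a binary distribution with its mass at 1. If $\hat P_0=\hat p<b<1$, then $\Omega=[b,1]$ is the rejection region of an LRT against any $\hat P_1\in(b,1)$.

**Part (a).** For $\alpha\ge1/2$, the constant 1 works by Theorem 1. No $c<1$ works: for $r=D_\alpha(\hat p\|b)$ we have $E^{\rm adv}(r)=0<E^{\rm mis}(cr)$.

Let $\alpha<1/2$. Rényi divergence is nondecreasing in its order, and $D_\alpha(P\|Q)=\frac\alpha{1-\alpha}D_{1-\alpha}(Q\|P)$; see [10]. Therefore $D_\alpha\le D_{1/2}\le c_\alpha D_\alpha$. Writing the order as a subscript, Theorem 1 gives

$$
E_\alpha^{\rm mis}(c_\alpha r)\le E_{1/2}^{\rm mis}(c_\alpha r)\le E_{1/2}^{\rm adv}(c_\alpha r)\le E_\alpha^{\rm adv}(r).
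$$

To see that $c_\alpha$ is optimal, let $a\downarrow0$ and take

$$
\hat p=a^{1/\alpha},\qquad b=1-a^{1/\alpha},\qquad r=D_\alpha(a\|b)\sim\frac\alpha{1-\alpha}\log\frac1a.
$$

Then $E^{\rm adv}(r)\le D(a\|\hat p)=O(a\log(1/a))$. If $E^{\rm mis}(cr)\le E^{\rm adv}(r)$, there are $q\ge b$ and $p$ with

$$
D(q\|p)=O(a\log(1/a)),\qquad D_\alpha(\hat p\|p)\le cr.
$$

The Hellinger bound $(\sqrt{1-p}-\sqrt{1-q})^2\le D(q\|p)$ gives $1-p=O(a\log(1/a))$. Hence

$$
cr\ge D_\alpha(\hat p\|p)\ge-\frac{\log\big(a+(1-p)^{1-\alpha}\big)}{1-\alpha}\ge(1-o(1))\log\frac1a .
$$

This forces $c\ge(1-\alpha)/\alpha$.

**A binary criterion.** Let $f$ be any generator, and let $0<a<b<1$. Put

$$
s=\frac ab,\qquad t=\frac{1-a}{1-b},\qquad r=D_f(a\|b).
$$

Every pair $0<s<1<t$ arises in this way. The partial derivatives of $D_f(a\|b)$ are $f'(s)-f'(t)$ in $a$ and $g(t)-g(s)>0$ in $b$.

Take $\hat p=a-\varepsilon$ and $\Omega=[b,1]$. By the implicit function theorem, the mismatch ball has right endpoint

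$$
p_\varepsilon=b-\varepsilon\,\frac{f'(t)-f'(s)}{g(t)-g(s)}+o(\varepsilon).
$$

Thus $E^{\rm mis}(r)=D(b\|p_\varepsilon)$, whereas $E^{\rm adv}(r)\le D(a\|a-\varepsilon)$. Since $D(x\|x-\delta)\sim\delta^2/(2x(1-x))$,

$$
\lim_{\varepsilon\downarrow0}\frac{D(b\|p_\varepsilon)}{D(a\|a-\varepsilon)}=st\left(\frac{f'(t)-f'(s)}{g(t)-g(s)}\right)^2.
$$

So if (3) fails at $(s,t)$, then $E^{\rm mis}(r)>E^{\rm adv}(r)$ for small $\varepsilon$.

**Part (b).** For $\alpha<1/2$, the function $\omega(t)=\alpha t^{\alpha-1/2}$ is strictly decreasing. By (2), inequality (3) fails for every $s<t$. Every positive radius equals $D_\alpha(a\|b)$ for some $0<a<b<1$, so the criterion applies.

**Part (c).** Condition (H) is invariant under dilation, so one direction is Theorem 1. Conversely, apply the criterion to each dilate. It gives (3) for $f$ at $(cs,ct)$ for all $s<1<t$ and $c>0$, and hence at every pair. If (H) failed, the $C^1$ function $\omega$ would be strictly decreasing on some interval. On that interval (2) would contradict (3). $\square$

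## 5. Proof of Theorem 3

Passing from $D_\alpha$ to its $f$-divergence changes $r$ by $O(r^2)$ and $\rho$ by $O(\rho^3)$. So we may take $d=D_f$.

The following lemma is a nonlinear version of the expansions of worst-case expectations used by Lam [11]. Its norm is that of $L^2(\mu)$.

**Lemma 7.** Let $\mu$ have full support, let $\mathbb E_\mu Z=0$, and put $m_j=\mathbb E_\mu Z^j$ with $m_2>0$. Let $J$ and $C$ be convex on a convex neighbourhood of $0$ in $\{u:\mathbb E_\mu u=0\}$, with

$$
J(u)=-\mathbb E_\mu[Zu]+\tfrac12\mathbb E_\mu[\psi u^2]+O(\|u\|^3),\qquad
C(u)=\|u\|^2-\tfrac b3\mathbb E_\mu u^3+O(\|u\|^4).
$$

Then

$$
\min_{C(u)\le\rho^2}J(u)=-\rho\sqrt{m_2}+\rho^2\,\frac{3\mathbb E_\mu[\psi Z^2]-bm_3}{6m_2}+O(\rho^3).
$$

The remainder is locally uniform in the data if the assumed remainders are.

*Proof.* In the direction of a unit vector $e$, the feasible set extends to distance $\rho+\frac b6\rho^2\mathbb E_\mu e^3+O(\rho^3)$.

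Put $e_0=Z/\sqrt{m_2}$. For small $\rho$, the value $J(2\rho e_0)$ is below every feasible value. By convexity, the minimum is therefore on the boundary of the feasible set. There,

$$
J=-\rho\sqrt{m_2}+\tfrac12\rho\sqrt{m_2}\,\|e-e_0\|^2+\rho^2\Psi(e)+O(\rho^3),
$$

where $\Psi(e)=\frac12\mathbb E_\mu[\psi e^2]-\frac b6\mathbb E_\mu[e^3]\,\mathbb E_\mu[Ze]$ is Lipschitz on the unit sphere. Completing the square in $\|e-e_0\|$ shows that no $e$ improves on $e_0$ by more than $O(\rho^3)$. Evaluating at $e_0$ gives the formula. $\square$

Apply the lemma with $(\mu,Z)$ from (1) and $C=2d/\alpha$.

- For mismatch, write $P=\hat P_0(1+u)$ and $J=D(Q\|P)-D(Q\|\hat P_0)$. Taylor expansion gives $\psi=1+Z$ and $b=\beta+3$.
- For tampering, write $A=Q(1-u)$ and $J=D(A\|\hat P_0)-D(Q\|\hat P_0)$. Then $\psi=1$ and $b=\beta$.

In both cases, locally uniformly over $Q\ne\hat P_0$ of full support,

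$$
I_r^\bullet(Q)=D(Q\|\hat P_0)-\rho\sqrt{m_2(Q)}+\rho^2\left(\frac12-\frac{\beta m_3(Q)}{6m_2(Q)}\right)+O(\rho^3). \tag{9}
$$

It remains to minimize over $\Omega$. Work in $L^2(Q_\lambda)$, and write $Q=Q_\lambda(1+v)$ with $\langle1,v\rangle=0$. Then $Q\in\Omega$ means $y:=\langle\ell,v\rangle\ge0$, and

$$
D(Q\|\hat P_0)=E(0)+\lambda y+\tfrac12\|v\|^2+O(\|v\|^3).
$$

The first variation of $m_2$ is $2\langle Z,v\rangle$ for mismatch. For tampering it is $\langle Z^2+2Z,v\rangle$, where $Z=\lambda(\ell-\gamma)$. In both cases it equals $2\langle\Pi\xi,v\rangle+O(y)$. So (9) gives

$$
I_r^\bullet(Q)-I_r^\bullet(Q_\lambda)=(\lambda+O(\rho))y+\tfrac12\|v\|^2-\frac{\rho\langle\Pi\xi,v\rangle}{\sqrt{m_2}}+O\big((\rho+\|v\|)^3\big).
$$

For a large constant $M$ and small $\rho$, this is positive when $y\ge0$ and $\|v\|=M\rho$. By convexity, the minimum over $\Omega$ has $\|v\|\le M\rho$.

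In that region the first term is nonnegative, and the next two sum to at least $-\rho^2\|\Pi\xi\|^2/(2m_2)$. Both bounds are attained at $v=\rho\Pi\xi/\sqrt{m_2}$, for which $y=0$. Adding (9) at $Q_\lambda$ proves the theorem. $\square$

## 6. Proof of Theorem 4

Write $I=I_r^\bullet$ and $\sigma=\sigma_0^\bullet$, and let $T_n'$ be the observed type. Since $\nu_0>0$,

$$
c:=\min\{I(Q):\mathbb E_Q\ell\ge0\}>0.
$$

Hence the infimum defining $\sigma$ is positive and attained. Under (H), Theorem 1 applied at a minimizer for tampering gives $\sigma_0^{\rm mis}<\sigma_0^{\rm adv}$.

**Upper bounds.** By (8), for every closed $F\subset\Delta$ and every admissible law or adversary,

$$
\Pr[T_n'\in F]\le N_ne^{-n\min_FI}.
$$

Fix $\delta\in(0,1)$. An error requires $n\mathbb E_{T_n'}\ell\ge\gamma_1$ for some $n$. Any such type satisfies

$$
nI(T_n')\ge\max\{\sigma\gamma_1,nc\}\ge(1-\delta)\sigma\gamma_1+\delta nc.
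$$

Summing over $n$ bounds the error probability by $C_\delta e^{-(1-\delta)\sigma\gamma_1}$.

If $\tau>n\ge(1+\delta)\gamma_0/\nu_0$, then $\mathbb E_{T_n'}\ell\ge-\nu_0/(1+\delta)$. The function $I$ has a positive minimum on this set. Summing $\Pr[\tau>n]$ gives $\mathbb E\tau\le(1+\delta)\gamma_0/\nu_0+C_\delta'$.

**A construction for the lower bounds.** We use a data law $P$, an original type $A$ and a target observed type $Q$.

- For mismatch, take $d(\hat P_0,P)\le r$ and $A=Q$.
- For tampering, take $P=\hat P_0$ and $d(A,Q)\le r$.

Mix all three with a small amount of $\hat P_0$. This does not increase $D(A\|P)$, and it changes $\mathbb E_Q\ell$ arbitrarily little. So we may assume that they have full support and that $d(A,Q)<r$.

Fix a small $\delta>0$ and a sequence $y_1,y_2,\dots$ whose types $T_j(y)$ converge to $Q$. Choose $m$ so large that $j\|T_j(y)-Q\|_1\le\delta(j+m)$ for all $j$. By the strong law of large numbers, we may also require that the event

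$$
\mathcal G_N=\{\|T_n-A\|_1\le\delta\ \text{ for all } m\le n\le N\}
$$

has $A^N$-probability at least $1-\delta$ for every $N\ge m$. A change of measure gives

$$
P^N(\mathcal G_N)\ge(1-\delta)e^{-N(D(A\|P)+O(\delta))}. \tag{10}
$$

On $\mathcal G_N$, the tampering adversary replaces samples $m+1,\dots,N$ by $y_1,\dots,y_{N-m}$. It changes nothing else. This strategy satisfies every prefix constraint:

- For $n\le m$, we have $T_n'=T_n$.
- For $m\le n\le N$, the type $T_n$ is within $\delta$ of $A$, and $T_n'$ is within $2\delta$ of $\frac mnA+(1-\frac mn)Q$. Since $d(A,\cdot)<r$ on the segment $[A,Q]$, uniform continuity near that segment gives $d(T_n,T_n')\le r$ for small $\delta$.
- For $n>N$, the pair $(T_n,T_n')$ is a convex combination of $(T_N,T_N')$ and a diagonal pair, so it lies in $\mathcal R_r$.

Put $L=\max|\ell|$. In both models, on $\mathcal G_N$,

$$
|S_n-n\mathbb E_Q\ell|\le2L(\delta n+m)\qquad(n\le N). \tag{11}
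$$

**Lower bound on the error probability.** Let $\mathbb E_Q\ell>2L\delta$, and take

$$
N=\left\lceil\frac{\gamma_1+2Lm}{\mathbb E_Q\ell-2L\delta}\right\rceil .
$$

By (11), on $\mathcal G_N$ the walk stays at or above $-2Lm$ up to time $N$, and $S_N\ge\gamma_1$. So the test errs once $\gamma_0>2Lm$. Use (10), then let $\delta\downarrow0$:

$$
\limsup\frac{-\log\sup\Pr[\text{error}]}{\gamma_1}\le\frac{D(A\|P)}{\mathbb E_Q\ell}.
$$

The infimum of the right side is $\sigma$.

**Lower bound on the duration.** Let $Q$ nearly attain $\nu_0$, and take $A=P$. Explicitly, $P=Q$ for mismatch and $A=\hat P_0$ for tampering. Then $\mathcal G_N$ has probability at least $1-\delta$.

Let $2L\delta<|\mathbb E_Q\ell|$, and let $N$ be the largest integer with $N(|\mathbb E_Q\ell|+2L\delta)+2Lm<\gamma_0$. By (11), on $\mathcal G_N$ the walk stays in $(-\gamma_0,2Lm]$ up to time $N$. Once $\gamma_1>2Lm$, this gives $\mathbb E\tau\ge(1-\delta)N$. Letting $\delta\downarrow0$ and $|\mathbb E_Q\ell|\to\nu_0$ matches the upper bound.

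**Expansions.** We have $D(Q\|\hat P_0)=D(Q\|\hat P_1)+\mathbb E_Q\ell$. On a small fixed ball around $\hat P_1$, (9) therefore gives

$$
R(Q):=\frac{I(Q)}{\mathbb E_Q\ell}=1+\frac{D(Q\|\hat P_1)-\rho\sqrt{m_2(Q)}}{\mathbb E_Q\ell}+O(\rho^2).
$$

Put $z=\|Q-\hat P_1\|_1$. By Pinsker's inequality,

$$
R(Q)-R(\hat P_1)\ge \frac{z^2}{2L}-O(\rho z)-O(\rho^2).
$$

This is at least $-O(\rho^2)$ throughout the ball, and it is positive on the boundary for small $\rho$. The sublevel sets of $R$ in $\{Q:\mathbb E_Q\ell>0\}$ are convex, so no point outside the ball improves on $\hat P_1$. Hence

$$
\sigma_0^\bullet=1-\frac{\rho\sqrt{m_2(\hat P_1)}}{D(\hat P_1\|\hat P_0)}+O(\rho^2),
$$

where $m_2(\hat P_1)$ equals $\chi^2(\hat P_1\|\hat P_0)$ for mismatch and $V$ for tampering.

Finally, Lemma 7 with $\mu=\hat P_1$, $Z=\mathbb E_{\hat P_1}\ell-\ell$ and $\psi=0$ gives

$$
\nu_1=D(\hat P_1\|\hat P_0)-\rho\sqrt V+O(\rho^2).
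$$

Multiplying the last two expansions completes the proof. $\square$
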